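\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\title{Polynomial Subsidies for Online Fair Division\\ with $k$-Valued Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We study how much money is needed to eliminate envy when items are assigned as they arrive and each of $n$ agents has at most $k$ distinct values for them. \citet{KMNP} leave the tight bound as an open problem, and the best general bound that we know of is exponential in $n$. We give a randomized algorithm whose subsidy is polynomial in $n$, linear in $k$, and independent of the number of items. The linear dependence on $k$ is optimal. No deterministic algorithm can achieve it: such an algorithm needs a subsidy of $(n-1)k^2$, and this is the exact answer when there are only two distinct valuations.

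\paragraph{Setting}

There is a set $N=\{1,\ldots,n\}$ of agents, with $n\ge2$. Items $g=1,\ldots,m$ arrive one at a time. When item $g$ arrives, its \emph{type} $(v_1(g),\ldots,v_n(g))$ in $[0,1]^n$ is revealed, and the item must be given irrevocably to one agent. Valuations are additive. The sequence of items is \emph{$k$-valued} if, for each agent $i$, the numbers $v_i(1),\ldots,v_i(m)$ take at most $k$ distinct values. The algorithm is not told these values or the number $m$ in advance. If the algorithm is randomized, the sequence is fixed before its coins are tossed.

Payments $p_1,\ldots,p_n\ge0$ \emph{eliminate envy} at an allocation $A=(A_1,\ldots,A_n)$ if
\[
    v_i(A_i)+p_i\ge v_i(A_j)+p_j,\qquad i,j\in N.
\]
The allocation is \emph{envy-freeable} if such payments exist. Its \emph{subsidy}, $\sub(A)$, is their least possible total, with $\sub(A)=\infty$ if there are none. If two allocations of disjoint sets of items are merged, their payments can be added, so $\sub$ is subadditive.

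A \emph{cycle} is a directed cycle through two or more distinct agents, viewed as a set of arcs. The \emph{gain} of a cycle $C$ is
\[
    G(C)=\sum_{(i,j)\in C}\bigl(v_j(A_j)-v_i(A_j)\bigr).
\]
\citet{HS} show that $A$ is envy-freeable if and only if every cycle has nonnegative gain. In that case, the least payment to agent $i$ is the largest weight of a path starting at $i$, where an arc $(a,b)$ has weight $v_a(A_b)-v_a(A_a)$. A path from $i$ to $j$ can be closed with the arc $(j,i)$, and some agent is paid nothing. Every envy-freeable allocation therefore satisfies
\begin{equation}\label{eq:close}
    \sub(A)\le(n-1)\max_{i,j}\bigl(v_j(A_j)-v_j(A_i)\bigr).
\end{equation}

Offline, a subsidy of $n-1$ suffices \citep{BDNSV}. The online problem is due to \citet[hereafter KMNP]{KMNP}. They show that unrestricted values can force a subsidy of order $mn$, whereas $k$-valued sequences admit a bound independent of $m$. Such a bound follows from treating each type separately, an idea that we credit to them. For each type, run a \emph{round robin} in which the agents take turns in decreasing order of their values for that type. A complete round creates no envy. In an incomplete round, envy is eliminated by paying each unserved agent the value of the last agent served. Hence round robin guarantees
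\begin{equation}\label{eq:rr}
    \sub(A)\le(n-1)\cdot\#\{\text{types}\}\le(n-1)k^n.
\end{equation}

The closest other work is that of \citet{HPVX}, who use online vector balancing to keep envy of order $\sqrt{\log m}$ for fixed $n$. Small envy is not enough here. If one cycle has negative gain, however slight, then no subsidy eliminates envy. Our algorithm balances vectors separately at each scale of the differences between agents' values, and it builds a reserve of gain at each scale to cover the errors.

\begin{thm}\label{thm:rand}
Fix $n\ge2$ and $k\ge1$.
\begin{enumerate}[label=(\roman*),ref=\roman*]
    \item\label{it:main} For each $\delta$ in $(0,1)$, there is a randomized online algorithm, depending only on $n$ and $\delta$, such that on every $k$-valued sequence, with probability at least $1-\delta$,
    \[
        \sub(A)\le108\,n^6k\sqrt{\ln(4\,n!/\delta)}.
    \]
    \item\label{it:sure} There is a randomized online algorithm whose allocation is envy-freeable after every item, for every outcome of its coins, and which on every $k$-valued sequence of $m$ items satisfies
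    \[
        \E[\sub(A)]=O\Bigl(n^6k\sqrt{n\log(nk)+\log m}\Bigr).
    \]
    \item\label{it:lower} If $\delta<1/5$ and an online algorithm achieves $\sub(A)\le B$ with probability at least $1-\delta$ on every $k$-valued sequence, then $B\ge(n-1)k/2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:det}
For every deterministic online algorithm and every $\varepsilon>0$, there is a $k$-valued sequence, with $v_2=\cdots=v_n$, on which $\sub(A)\ge(n-1)k^2-\varepsilon$.
\end{thm}

For fixed $n$ and fixed $\delta<1/5$, the optimal subsidy for randomized algorithms is thus $\Theta(k)$. With two distinct valuations there are at most $k^2$ types, so Theorem~\ref{thm:det} matches \eqref{eq:rr} exactly. This solves the deterministic problem for two agents.\footnote{If all agents must draw their values from one common set of size $k\ge2$, the upper bounds still apply, and both lower bounds hold with $\lfloor k/2\rfloor$ in place of $k$.}

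These results do not answer every part of the question. We do not determine the optimal power of $n$, nor whether the term $\log m$ in part~(\ref{it:sure}) is necessary. For deterministic algorithms with three or more distinct valuations, the gap between Theorem~\ref{thm:det} and \eqref{eq:rr} remains. We make no claim about running time.

\paragraph{Lower bounds}

In both constructions, agent $1$ values every item slightly more than the other agents, who are identical. We force many items onto agent $1$ and then use the inequality
\begin{equation}\label{eq:envy1}
    \sub(A)\ge\sum_{j>1}\bigl(v_j(A_1)-v_j(A_j)\bigr),
\end{equation}
which holds because $p_1\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:rand}.\ref{it:lower}]
The argument is a randomized, $k$-item analogue of KMNP's bound for unrestricted values. Fix a small $\eta>0$. For $g=1,\ldots,k$, let $v_1(g)=1$, and let $v_j(g)=1-\eta2^g$ for $j>1$. Suppose that item $g$ goes to an agent $j>1$. Immediately afterward, the cycle through $1$ and $j$ has gain at most $\eta\sum_{s<g}2^s-\eta2^g<0$. The sequence could end there, so this event has probability at most $\delta$.

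By Markov's inequality, the agents other than $1$ together receive $k/4$ or more items with probability at most $4\delta$. Since $5\delta<1$, there is an outcome in which they receive fewer than $k/4$ items and $\sub(A)\le B$. By \eqref{eq:envy1},
\[
    B\ge(n-1)(1-\eta2^k)\frac{3k}{4}-\frac k4.
\]
Letting $\eta\to0$ gives $B\ge(n-1)k/2$.
\end{proof}

Against a deterministic algorithm, the differences in value need not grow geometrically. It is enough that they be distinct, and $k$ values per agent supply $k^2$ differences. Like \citet{BKPP}, we choose each item as a function of the current imbalance.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume that the allocation is envy-freeable after every item, since otherwise we end the sequence. Fix $\eta$ in $(0,1/k^2)$. Each $d$ in $\{1,\ldots,k^2\}$ can be written as $d=kb-a$ with $1\le b\le k$ and $0\le a\le k-1$. Let an item with \emph{label} $d$ have value $1-\eta a$ for agent $1$ and value $1-\eta kb$ for everyone else; see Table~\ref{table:types}. These values differ by $\eta d$, and every sequence of such items is $k$-valued.

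\begin{table}
\begin{center}
\begin{tabular}{lcccc}
    label & $1$ & $2$ & $3$ & $4$\\
    \hline
    agent $1$ & $1-\eta$ & $1$ & $1-\eta$ & $1$\\
    other agents & $1-2\eta$ & $1-2\eta$ & $1-4\eta$ & $1-4\eta$
\end{tabular}
\end{center}
\caption{Item values for $k=2$}
\label{table:types}
\end{table}

Let $D_j$ be the sum of the labels in $A_j$, and define
\[
    t=\sum_{j>1}(\#A_1-\#A_j),\qquad R=\sum_{j>1}(D_1-D_j).
\]
The cycle through $1$ and $j$ has gain $\eta(D_1-D_j)$, so $R\ge0$ at all times. For integers $s,t\ge0$, let $d(s)=\lfloor s/(n-1)\rfloor+1$ and $\Psi(t)=\sum_{s=1}^{t}d(s)$. As long as $t<(n-1)k^2$, present an item with label $d(t)$. We claim that throughout this process,
\begin{equation}\label{eq:invariant}
    t\ge0\qquad\text{and}\qquad R\le\Psi(t)-\#A_1.
\end{equation}

Both inequalities hold initially. If the item goes to agent $1$, then $t$ rises by $n-1$ and $R$ rises by $(n-1)d(t)$. Since $d$ is nondecreasing and $d(t+n-1)=d(t)+1$, the value of $\Psi$ rises by at least $(n-1)d(t)+1$. So \eqref{eq:invariant} is preserved. If the item goes to another agent, then $R$ falls by $d(t)$. This is impossible at $t=0$, where \eqref{eq:invariant} gives $R\le0$. At $t\ge1$, the imbalance $t$ falls by one and $\Psi$ falls by $d(t)$, so \eqref{eq:invariant} is again preserved.

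We always have $t\le(n-1)(k^2+1)$. From \eqref{eq:invariant} and $R\ge0$, it follows that $\#A_1\le\Psi((n-1)(k^2+1))$. Since $t\ge0$, there are at most $n\,\#A_1$ items in total. The process therefore stops, with $t\ge(n-1)k^2$, after at most $m_0$ items, where $m_0$ depends only on $n$ and $k$. By \eqref{eq:envy1},
\[
    \sub(A)\ge\sum_{j>1}\bigl((1-\eta k^2)\#A_1-\#A_j\bigr)\ge(n-1)k^2-(n-1)\eta k^2m_0.
\]
Take $\eta$ sufficiently small.
\end{proof}

\paragraph{Algorithm}

We first decompose each item. Let $a_0<a_1<\cdots<a_\ell$ be the distinct numbers among $v_1(g),\ldots,v_n(g)$. The \emph{cuts} of item $g$ are the pairs $(U,h)$ with
\[
    U=\{i:v_i(g)\ge a_s\},\qquad h=a_s-a_{s-1},\qquad s=1,\ldots,\ell.
\]
There are at most $n-1$ cuts, their sets are nested, and
\begin{equation}\label{eq:cuts}
    v_i(g)=a_0+\sum_{(U,h)}h\,\one_U(i).
\end{equation}
The \emph{scale} of a number $h>0$, or of a cut $(U,h)$, is the integer $e$ with $2^{e-1}<h\le2^e$. A cut \emph{separates} two agents if exactly one of them lies in $U$.

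Set
\[
    L=\ln(4\,n!/\delta),\qquad\Lambda=\bigl\lceil53\,n^3\sqrt L\bigr\rceil.
\]
For each unordered pair of agents and each scale, the algorithm keeps a counter, initially zero. A cut of scale $e$ is \emph{new} if it separates a pair whose counter at scale $e$ is less than $\Lambda$. When item $g$ arrives, the algorithm defines a set $W^g$ of eligible agents as follows.
\begin{itemize}
    \item If $g$ has no new cut, let $W^g=N$.
    \item Otherwise, \emph{select} the new cut $(U,h)$ with the smallest set $U$, and let $W^g=U$. For every pair that this cut separates, add one to the counter at the scale of $h$.
\end{itemize}
Let $q^g$ be the uniform distribution on $W^g$. The counters and the distributions $q^g$ depend only on the sequence of items.

Randomness enters only when $q^g$ is rounded to a recipient $r(g)$. Define a vector $z^g$, with a coordinate $(i,e)$ for each agent and scale and one more coordinate $(i,*)$ for each agent, by
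\[
    z^g(i,e)=2^{-e}\sum_{(U,h)\text{ of scale }e}h\,\one_U(i),\qquad z^g(i,*)=v_i(g).
\]
The sum is over cuts of $g$. This vector is nonnegative and finitely supported, and $\sum_ez^g(i,e)\le n-1$ for each $i$. So its Euclidean norm satisfies $\|z^g\|^2\le n((n-1)^2+1)\le n^3$. Write $\one_r$ for the point mass at agent $r$. The accumulated rounding error is
\[
    X=\sum_{g=1}^m(\one_{r(g)}-q^g)\otimes z^g,
\]
with coordinates $X_j(i,e)=\sum_g(\one_{r(g)}(j)-q^g_j)z^g(i,e)$. The algorithm chooses recipients by the rule in Lemma~\ref{lem:round} below, with $\beta=n^{3/2}$. This rule ensures that $r(g)$ always lies in $W^g$ and that, for every fixed nonzero square-summable vector $w$ and every $s>0$,
\begin{equation}\label{eq:tail}
    \Prob\bigl(|\langle X,w\rangle|\ge s\bigr)\le2\exp\left(-\frac{s^2}{256\,n^3\|w\|^2}\right).
\end{equation}

\paragraph{Polynomial subsidy}

The main step is to show that each cycle is likely to have nonnegative gain. At large scales, eligibility alone protects the cycle. At the remaining scales, the selected cuts provide a reserve that exceeds the rounding error.

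\begin{proof}[Proof of Theorem~\ref{thm:rand}.\ref{it:main}]
Fix a $k$-valued sequence and a cycle $C$. For a set $U$ of agents and a distribution $q$ on $N$, define
\[
    \gamma(U,q)=\sum_{(i,j)\in C}q_j\bigl(\one_U(j)-\one_U(i)\bigr)
    =\sum_{\substack{(i,j)\in C\\ i\notin U,\ j\in U}}q_j-\sum_{\substack{(i,j)\in C\\ i\in U,\ j\notin U}}q_j.
\]
By \eqref{eq:cuts}, we have $G(C)=\sum_eG_e$, where $G_e$ is the sum of $h\,\gamma(U,\one_{r(g)})$ over all items $g$ and all their cuts $(U,h)$ of scale $e$. Let $\bar G_e$ be the same sum with $q^g$ in place of $\one_{r(g)}$.

The cycle enters $U$ exactly as often as it leaves. Hence $\gamma(U,q)\ge0$ whenever each agent in $U$ has at least as much probability as each agent outside $U$. If $(U,h)$ is a cut of $g$, then $q^g$ has this property, because $U$ and $W^g$ are nested. So every term of every $\bar G_e$ is nonnegative.

Let $e^*$ be the largest scale at which some two agents on $C$ have a final counter of at least $\Lambda$, with $e^*=-\infty$ if there is none. This scale is not random.

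Consider a cut $(U,h)$ of an item $g$, with scale $e>e^*$. If it separates no two agents on $C$, then $\gamma(U,\cdot)=0$. Otherwise, the cut was new when $g$ arrived, since counters never decrease. Then $W^g\subseteq U$, so $r(g)\in U$ and $\gamma(U,\one_{r(g)})\ge0$. Thus $G_e\ge0$ for every $e>e^*$. In particular, $G(C)\ge0$ surely if $e^*=-\infty$.

Suppose now that $e^*$ is finite. At least $\Lambda$ selected cuts of scale $e^*$ separate two agents on $C$. For each of them, $q^g$ is uniform on $U$ and the cycle enters $U$, so $\gamma(U,q^g)\ge1/n$. Therefore
\[
    \sum_{e\le e^*}\bar G_e\ge\frac{\Lambda\,2^{e^*-1}}{n}.
\]
The error at these scales is
\[
    \sum_{e\le e^*}(G_e-\bar G_e)=\sum_{e\le e^*}2^e\sum_{(i,j)\in C}\bigl(X_j(j,e)-X_j(i,e)\bigr)=\langle X,w\rangle,
\]
for a fixed vector $w$ with $\|w\|^2\le2n\sum_{e\le e^*}4^e=(8n/3)4^{e^*}$. By \eqref{eq:tail},
\begin{equation}\label{eq:cycle}
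    \Prob\bigl(G(C)<0\bigr)\le2\exp\left(-\frac{3\Lambda^2}{8192\,n^6}\right)\le2\exp(-L).
\end{equation}

Next we bound the right side of \eqref{eq:close}. Let $T$ be the number of items for which a cut is selected. Lemma~\ref{lem:count} below gives $T\le2(nk-1)(n-1)\Lambda$. For every other item, $q^g$ is uniform on $N$. So for distinct agents $i$ and $j$,
\begin{align*}
    v_j(A_j)-v_j(A_i)&=\sum_g(q_j^g-q_i^g)v_j(g)+X_j(j,*)-X_i(j,*)\\
    &\le T+X_j(j,*)-X_i(j,*).
\end{align*}
By \eqref{eq:tail},
\begin{equation}\label{eq:pair}
    \Prob\bigl(v_j(A_j)-v_j(A_i)>T+\Lambda\bigr)\le2\exp\left(-\frac{\Lambda^2}{512\,n^3}\right)\le2\exp(-L).
\end{equation}

There are at most $n!$ cycles and at most $n!$ ordered pairs of distinct agents. With probability at least $1-4\,n!\exp(-L)=1-\delta$, none of the events in \eqref{eq:cycle} and \eqref{eq:pair} occurs. Then $A$ is envy-freeable, and \eqref{eq:close} gives
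\[
    \sub(A)\le(n-1)(T+\Lambda)\le2n^3k\Lambda\le108\,n^6k\sqrt L.\qedhere
\]
\end{proof}

To remove the possibility of failure, we monitor the algorithm and keep round robin as a fallback.

\begin{proof}[Proof of Theorem~\ref{thm:rand}.\ref{it:sure}]
Let $\delta=k^{-n}/2$ and $L=\ln(4\,n!/\delta)$, so that $1\le L=O(n\log(nk))$. Divide the items into consecutive blocks, with $M_\ell=\lfloor\exp(4^\ell L)\rfloor$ items in block $\ell=1,2,\ldots$. On block $\ell$, run a fresh copy of the algorithm from part~(\ref{it:main}) with failure probability $\delta_\ell=\delta2^{-\ell}/M_\ell$. Since $\ln(4\,n!/\delta_\ell)\le3\cdot4^\ell L$, the bound that it promises is at most
\[
    B_\ell=108\,n^6k\,2^\ell\sqrt{3L}.
\]
Before making an assignment, check whether the resulting allocation of the current block has subsidy at most $B_\ell$. If it does not, switch to round robin for this item and all later items.

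Apply part~(\ref{it:main}) to each prefix of each block. The probability of ever switching is at most $\sum_\ell M_\ell\delta_\ell=\delta$. By subadditivity and \eqref{eq:rr}, the whole allocation is always envy-freeable. If item $m$ lies in block $\ell$, then
\[
    \E[\sub(A)]\le B_1+\cdots+B_\ell+\delta(n-1)k^n\le2B_\ell+n.
\]
Either $\ell=1$ or $m>M_{\ell-1}$. In both cases $4^\ell L\le4\max\{L,\ln m\}$, which gives the claimed bound.
\end{proof}

Two lemmas remain. The first bounds the number of selected cuts, and it is the only step in part~(\ref{it:main}) that uses $k$. Its first half is a standard fact about finite metric spaces. Its second half adapts the layering argument behind the sparse connectivity certificates of \citet{NI}.

\begin{lem}\label{lem:count}
On a $k$-valued sequence,
\begin{enumerate}[label=(\roman*),ref=\roman*]
    \item\label{it:scales} the cuts have at most $2(nk-1)$ distinct scales;
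    \item\label{it:selected} at most $(n-1)\Lambda$ cuts of each scale are selected.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the set of all values that appear, so $\#V\le nk$. Let $P(e)$ be the largest size of a subset of $V$ whose pairwise distances all exceed $2^e$. Suppose that $a$ and $b$ in $V$ are at a distance of scale $e$, and take a set $Q$ attaining $P(e+1)$. Any two points within distance $2^{e-1}$ of $\{a,b\}$ are within distance $2^{e+1}$ of each other, so $Q$ contains at most one such point. Remove that point, if there is one, and add $a$ and $b$. This shows that $P(e-1)\ge P(e+1)+1$. The function $P$ is nonincreasing and takes values in $\{1,\ldots,nk\}$. Hence at most $nk-1$ scales of each parity occur, which proves~(\ref{it:scales}).

For~(\ref{it:selected}), fix a scale. Keep $\Lambda$ partitions of $N$, each initially consisting of a single block. We use each selected cut of this scale to refine exactly one partition. When a cut $(U,h)$ is selected, it separates two agents who are separated by fewer than $\Lambda$ of the earlier selected cuts of this scale. These two agents therefore share a block in some partition. Split the blocks of that partition according to membership in $U$. Its number of blocks strictly increases, and this can happen at most $n-1$ times to each partition.
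\end{proof}

The second lemma supplies the rounding rule. For a real random variable $Y$, let $\|Y\|_{\psi_2}=\inf\{c>0:\E\exp(Y^2/c^2)\le2\}$. This is a norm. A random vector $Z$ is \emph{$c$-subgaussian} if $\|\langle Z,w\rangle\|_{\psi_2}\le c$ for every unit vector $w$. We use the main theorem of \citet{KRR}:
\begin{quote}
For every $d$ and $T$, there is a randomized online algorithm that, given any fixed sequence $u_1,\ldots,u_T$ in the Euclidean unit ball of $\mathbf{R}^d$, chooses signs $\sigma_1,\ldots,\sigma_T$ in $\{-1,1\}$ so that $\sum_{s\le t}\sigma_su_s$ is $10$-subgaussian for each $t\le T$.
\end{quote}
We combine it with the bit-by-bit rounding of \citet{LSV}. \citet{HPVX} give a closely related extension of the same theorem to many colors. Inequality \eqref{eq:tail} follows from the lemma by Markov's inequality.

\begin{lem}\label{lem:round}
Fix $\beta>0$ and a countable set of coordinates. Suppose that pairs $(q^g,z^g)$ arrive online, where $q^g$ is a distribution on $N$ and $z^g$ is a finitely supported vector with $\|z^g\|\le\beta$. There is a randomized online rule that always chooses $r(g)$ in the support of $q^g$ and for which, on every fixed finite sequence,
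\[
    X=\sum_g(\one_{r(g)}-q^g)\otimes z^g
\]
is $16\beta$-subgaussian.
\end{lem}

\begin{proof}
We first remove the need to know $d$ and $T$ in the signing theorem. Consider all finite sequences of finitely supported vectors of norm at most one, on a countable set of coordinates. An online signing rule assigns to each such sequence of length $t$ a distribution on $\{-1,1\}^t$, consistently with taking prefixes. These rules form a compact set in the product topology. For each sequence, the requirement that its signed sum be $10$-subgaussian is closed. Any finitely many sequences have bounded length and use finitely many coordinates. The theorem gives a rule that works for all of them: project onto those coordinates, and use the sign $+1$ beyond that length. By compactness, a single rule works for every sequence. Take independent copies of this rule, indexed by $b=1,2,\ldots$.

When $(q^g,z^g)$ arrives, choose deterministically a distribution $\tilde q^g$ with dyadic rational entries, supported within the support of $q^g$, such that $\|\tilde q^g-q^g\|\le2^{-g}$. Say that its entries are multiples of $2^{-D}$. Start from $y=\tilde q^g$ and perform the following step for $b=D,D-1,\ldots,1$.

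At the start of step $b$, the entries of $y$ are nonnegative multiples of $2^{-b}$ that sum to one. An even number of them are odd multiples. Pair these entries in a fixed way. For each pair $(j,j')$, give the vector
\[
    \frac{(\one_j-\one_{j'})\otimes z^g}{\sqrt2\,\beta}
\]
to copy $b$, obtain a sign $\sigma$, and add $\sigma2^{-b}(\one_j-\one_{j'})$ to $y$. Afterward, $y$ is a distribution whose entries are multiples of $2^{-b+1}$, and its zero entries have not changed. So at the end $y=\one_{r(g)}$ for some $r(g)$ in the support of $q^g$.

Let $Y_b$ be the signed sum of all vectors given to copy $b$. Only finitely many copies are used, and
\[
    X=\sum_g(\tilde q^g-q^g)\otimes z^g+\sqrt2\,\beta\sum_{b\ge1}2^{-b}Y_b.
\]
The input to copy $b$ is determined by the fixed sequence and by the signs of the copies with larger index. Those signs do not depend on copy $b$. Hence $Y_b$ is $10$-subgaussian conditionally on them, and therefore also unconditionally. The first sum is deterministic and has norm at most $\beta$, so it is $(\beta/\sqrt{\ln2})$-subgaussian. By the triangle inequality for $\|\cdot\|_{\psi_2}$, the vector $X$ is subgaussian with constant
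\[
    \frac{\beta}{\sqrt{\ln2}}+10\sqrt2\,\beta<16\beta.\qedhere
\]
\end{proof}

\end{document}
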